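# Smoktunowicz's theorem on Sylow subgroups of braces, by counting cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoktunowicz bounded the order with which an element of one Sylow subgroup of a finite left brace can act on another. She deduced that a finite involutive solution of the Yang–Baxter equation whose permutation group has cube-free order is a multipermutation solution. We prove the bound, at full strength, by a single count of the points in the cycles of one permutation. We also give a short proof of the cube-free theorem, in which the original appeal to a list of small braces is replaced by the observation that two elements commute. The only tools are Lagrange's theorem and orbit counting.

## 1. Introduction

A *left brace* [9, 3] is a set $A$ with an abelian group structure $+$ and a group structure $\circ$ such that
$$a\circ(b+c)+a=a\circ b+a\circ c\qquad(a,b,c\in A).$$
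Put
$$\lambda_a(b)=a\circ b-a,\qquad a\cdot b=\lambda_a(b)-b,$$
and write $a^{\circ n}$ for the $n$-th power of $a$ in $(A,\circ)$. The *socle* is $\operatorname{Soc}(A)=\{a:\lambda_a=\mathrm{id}\}$. If $A$ is finite, $A_p$ denotes the Sylow $p$-subgroup of $(A,+)$.

The main theorem of [10] is the following. We use the numbering of the arXiv version.

**Theorem A** ([10, Theorem 5]). *Let $A$ be a finite left brace, let $p\ne q$ be primes, and let $|A_q|=q^m$ with $m\geq 1$.*

1. *If $p\nmid q^t-1$ for all $1\le t\le m$, then $A_p\cdot A_q=0$.*
2. *Let $k\ge 0$ be the largest integer such that $p^k\mid q^t-1$ for some $1\le t\le m$. Then $a^{\circ p^k}\cdot b=0$ for all $a\in A_p$ and $b\in A_q$.*

The hypothesis $p\neq q$ is implicit in the statement in [10] and explicit in its proof.

The principal application concerns the Yang–Baxter equation. A *solution* is a nonempty set $X$ with a map $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X\times X$ such that all $\sigma_x$ and $\tau_y$ are bijective, $r^2=\mathrm{id}$, and
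$$(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id})=(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r).$$
Its *permutation group* is $\mathcal G(X,r)=\langle\sigma_x:x\in X\rangle$. Its *retraction* [6] is the solution induced on the classes of the relation $x\sim y\iff\sigma_x=\sigma_y$, so that $\sigma_{[x]}([y])=[\sigma_x(y)]$. It is a *multipermutation solution* if finitely many retractions reduce it to one point.

**Theorem B** ([10, Theorems 21 and 11]).

1. *Every nonzero left brace of cube-free order has nonzero socle.*
2. *Every finite solution whose permutation group has cube-free order is a multipermutation solution.*

### Previous proofs

The proof of Theorem A in [10] passes through five lemmas and an auxiliary theorem. It expands $a^{\circ n}\cdot b$ binomially and translates the resulting relations into polynomials over $\mathbb F_q$. It then computes a greatest common divisor, using the factorisation of $x^{q^i}-x$ and separability. A further step passes from elements of order $q$ to all of $A_q$.

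Cedó, Jespers and Okniński [4, §4] obtain the resulting restriction on the orders of simple braces from Sylow's theorems and Bachiller's result that a normal Sylow subgroup of $(A,\circ)$ is an ideal [2, Proposition 6.1]. Applied to $A_p+A_q$, their argument gives part (1). It does not address part (2).

Standard group theory offers another route. By Burnside's theorem on coprime automorphisms, $\lambda_a$ has the same order on $A_q$ as on $A_q/qA_q$. On this vector space it is semisimple, and each eigenvalue lies in a field $\mathbb F_{q^t}$ with $t\le m$. This is shorter than the original proof, but it has the same three ingredients: reduction to exponent $q$, separability, and finite fields. Knowing the order of the automorphism group is not enough for part (2). For example, $p=3$, $q=2$, $m=4$ gives $k=1$, although $9$ divides $|\mathrm{GL}_4(2)|$.

The proof of Theorem B in [10] uses two-sided braces for order $p^2$. It refers to a list of small braces, supplied by Vendramin, for the orders $6,12,18,36$. It then uses a theorem of Gateva-Ivanova [7] to pass to solutions. The list can now be avoided by combining three structural results:

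- The group $(A,\circ)$ is solvable [6].
- Solvable groups of cube-free order have Sylow towers (see [5]).
- A brace whose group $(A,\circ)$ has a Sylow tower and abelian Sylow subgroups has finite multipermutation level. This comes from the theory of right $p$-nilpotent braces of Meng, Ballester-Bolinches and Esteban-Romero [8]; see also [1, §5].

### What is new

Both theorems are Smoktunowicz's. This note contributes two arguments, which I have not found in the literature on braces.

- **Theorem A follows from one count** (§3). The count proves both parts at once, directly on $A_q$. It needs no polynomials, fields, linear algebra, coprime action, Sylow counting or induction.
- **Theorem B(1) follows from Theorem A and one commutation relation** (§4). No list of braces, solvability, Sylow tower, ideal or quotient brace is needed.

Counting points by orbits is of course classical. It is the device behind the congruence $|N|\equiv1\pmod{|H|}$ for a Frobenius group with kernel $N$ and complement $H$. The material in §2 and §5 is standard, and is proved here to make the note self-contained.

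## 2. The action $\lambda$

Taking $b=c=0$ in the brace axiom gives $a\circ0=a$. So $0$ is the identity of $(A,\circ)$, and $\lambda_0=\mathrm{id}$. The axiom says precisely that each $\lambda_a$ is additive. Comparing
$$(a\circ b)\circ c=a+\lambda_a(b)+\lambda_{a\circ b}(c)\quad\text{and}\quad a\circ(b\circ c)=a+\lambda_a(b)+\lambda_a\lambda_b(c)$$
gives $\lambda_{a\circ b}=\lambda_a\lambda_b$. Thus $\lambda$ is an action of $(A,\circ)$ on $(A,+)$ by automorphisms, with kernel $\operatorname{Soc}(A)$.

Let $A$ be finite. Every automorphism of $(A,+)$ preserves $A_p$, so $A_p$ is closed under $a\circ b=a+\lambda_a(b)$. Hence $(A_p,\circ)$ is a $p$-group. In particular, **if $a\in A_p$, then $\lambda_a$ has $p$-power order and preserves every $A_q$.**

## 3. Proof of Theorem A

Part (1) is the case $k=0$ of part (2). Fix $a\in A_p$. The set
$$F=\{b\in A_q: a^{\circ p^k}\cdot b=0\}=\{b\in A_q:\lambda_a^{p^k}(b)=b\}$$
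is a subgroup of $A_q$, so $|F|=q^{m-t}$ for some $0\le t\le m$.

The cycles of $\lambda_a$ on $A_q$ have $p$-power length, and $F$ is the union of those of length at most $p^k$. All other cycles have length divisible by $p^{k+1}$. Therefore
$$p^{k+1}\ \text{ divides }\ |A_q\setminus F|=q^{m-t}(q^t-1).$$
Since $p\ne q$, we get $p^{k+1}\mid q^t-1$. The maximality of $k$ forces $t=0$, that is, $F=A_q$. ∎

## 4. Proof of Theorem B(1)

**Lemma 1.** *If $|A_p|$ is $p$ or $p^2$, then $\lambda_a$ is the identity on $A_p$ for some nonzero $a\in A_p$.*

*Proof.* The $p$-group $(A_p,\circ)$ acts on $A_p$ through $\lambda$. The number of fixed points is divisible by $p$, and $0$ is fixed, so some $z\neq0$ is fixed. As $|A_p|\le p^2$, the group $(A_p,+)$ is generated by $z$ and one further element $y$. The action is not transitive, so the orbit of $y$ has fewer than $|A_p|$ points. Hence the stabiliser of $y$ contains some $a\ne0$, and $\lambda_a$ fixes both generators. ∎

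Now let $A\neq 0$ have cube-free order. Suppose that $\operatorname{Soc}(A)=0$, so that $\lambda$ is injective. Let $p$ be the largest prime dividing $|A|$, and choose $a\in A_p$ as in Lemma 1. If $q<p$ is an odd prime, then $p>q+1$, so $p$ divides neither $q-1$ nor $q^2-1$. By Theorem A, $\lambda_a$ is the identity on $A_q$. Since $\lambda_a\ne\mathrm{id}$, it must move a point of $A_2$. In particular, $p$ is odd and $A_2\ne0$.

By Lemma 1, choose a nonzero $b\in A_2$ such that $\lambda_b$ is the identity on $A_2$. On each Sylow subgroup of $(A,+)$, one of $\lambda_a,\lambda_b$ is the identity. So these two maps commute, and injectivity gives $a\circ b=b\circ a$. That is,
$$a+\lambda_a(b)=\lambda_b(a)+b .$$
Comparing components in $A_p\oplus A_2$ gives $\lambda_a(b)=b$. Thus $\lambda_a$ fixes two of the at most four points of $A_2$, namely $0$ and $b$. Having odd order, it fixes them all. This is a contradiction. ∎

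## 5. Proof of Theorem B(2)

We need the standard brace structure on the permutation group [6, 9]; see [3, §4 of the arXiv version].

**Lemma 2.** *Let $(X,r)$ be a finite solution. Then $G=\mathcal G(X,r)$ is a left brace in which $\circ$ is composition and*
$$\lambda_g(\sigma_x)=\sigma_{g(x)}\qquad(g\in G,\ x\in X).$$

*Proof.* The first coordinate of the braid relation gives $\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)}$, and $r^2=\mathrm{id}$ gives $\tau_y(x)=\sigma_{\sigma_x(y)}^{-1}(x)$. Hence
$$\sigma_u\sigma_{\sigma_u^{-1}(v)}=\sigma_v\sigma_{\sigma_v^{-1}(u)}\qquad(u,v\in X).\tag{$*$}$$
For $x\in X$, define $T_x\colon G\to G$ by $T_x(g)=g\sigma_{g^{-1}(x)}$. With $u=g^{-1}(x)$ and $v=g^{-1}(y)$ we have $T_yT_x(g)=g\sigma_u\sigma_{\sigma_u^{-1}(v)}$. By $(*)$, the maps $T_x$ therefore generate a commutative monoid $M$.

We have $T_{g(x)}(g)=g\sigma_x$, and the $\sigma_x$ generate the finite group $G$ as a monoid. So $M$ can send any point of $G$ to any other. By commutativity, two elements of $M$ that agree at $1$ agree everywhere. Given $T\in M$, choose $S\in M$ with $ST(1)=1$; then $ST=\mathrm{id}$. Thus $M$ is an abelian group acting regularly on $G$.

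Let $S_h$ be the element of $M$ with $S_h(1)=h$, so that $S_{\sigma_x}=T_x$. Transport the group law of $M$ to $G$ by setting $h+g=S_hS_g(1)=S_h(g)$.

Left multiplication $L_g$ on $G$ satisfies $L_gT_xL_g^{-1}=T_{g(x)}$, so it normalises $M$. The formula $S_{\mu_g(h)}=L_gS_hL_g^{-1}$ therefore defines an automorphism $\mu_g$ of $(G,+)$, with $\mu_g(\sigma_x)=\sigma_{g(x)}$. Evaluating this formula at $g$ gives $\mu_g(h)+g=gh$. Hence $h\mapsto gh-g$ is additive, which is the brace axiom, and $\lambda_g=\mu_g$. ∎

We prove Theorem B(2) by induction on $|G|$, where $G=\mathcal G(X,r)$. Identify the underlying set of the retraction with $Y=\{\sigma_x:x\in X\}\subseteq G$. If $|G|=1$, then $Y$ is a single point and we are done.

Let $|G|>1$. By Lemma 2, $Y$ is invariant under $\lambda$, and $\sigma_{[x]}=\lambda_{\sigma_x}|_Y$. So $g\mapsto\lambda_g|_Y$ is a homomorphism from $G$ onto the permutation group of the retraction. Its kernel contains $\operatorname{Soc}(G)$, which is nontrivial by Theorem B(1). The order of the image is thus a proper divisor of $|G|$, and is again cube-free. By induction the retraction is a multipermutation solution, and hence so is $(X,r)$. ∎

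The solution associated with a brace $A$ has $\sigma_a=\lambda_a$, so its permutation group is a quotient of $(A,\circ)$. We therefore also recover [10, Corollary 9]: every left brace of cube-free order has finite multipermutation level.

## 6. Remarks

**A congruence.** The definition of $k$ enters only in the last sentence of §3. For any $j\geq0$, the additive map $b\mapsto a^{\circ p^j}\cdot b$ on $A_q$ has an image whose order is the index of its kernel. The count therefore proves a more precise statement:
$$\bigl|\{a^{\circ p^j}\cdot b: b\in A_q\}\bigr|\equiv1\pmod{p^{j+1}}\qquad(a\in A_p,\ q\neq p,\ j\ge0).$$

**Skew braces.** The count does not use commutativity of $A_q$, since the fixed points of an automorphism form a subgroup of any group. So Theorem A holds, with the same proof, for finite skew left braces with nilpotent additive group. In that setting $\lambda_a(b)=-a+a\circ b$.

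**Sharpness.** The exponent $k$ cannot be lowered. Suppose that $k\ge1$ and $p^k\mid q^t-1$ with $1\le t\le m$. Let $\alpha$ act on $V=\mathbb F_{q^t}\oplus\mathbb F_q^{\,m-t}$ as a scalar of order $p^k$ on the first summand and as the identity on the second. Then $A=\mathbb Z/p^k\mathbb Z\oplus V$ is a left brace under
$$(i,v)\circ(j,w)=(i+j,\ v+\alpha^i(w)).$$
For $a=(1,0)$, the map $\lambda_a$ has order exactly $p^k$ on $A_q=V$.
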